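\documentclass{amsart}
\usepackage{amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\calC}{\mathcal C}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Complete desingularisation of Kummer surfaces]{Complete desingularisation of Kummer surfaces in characteristic two: smooth models of least degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every genus two curve over a perfect field of characteristic two, we embed the minimal resolution of its Kummer surface, explicitly and over the ground field, as an intersection of quadrics. The degree is $44$, $204$ or $50$ according as the $2$-rank is $2$, $1$ or $0$. We prove that these degrees are the least possible when the Jacobian has Picard number one, and that over an algebraically closed field the least degree is $22$ for every supersingular curve. Thus the classical smooth intersection of three quadrics has no general analogue in characteristic two. It does exist geometrically whenever the abelian surface is not supersingular and its N\'eron--Severi lattice has large discriminant.
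\end{abstract}

\maketitle

\section{Introduction}

The Kummer surface of a genus two curve $\calC$ is the quotient $X=\calJ/\langle\iota\rangle$ of its Jacobian by the inversion. Away from characteristic two, $X$ is a quartic with sixteen nodes. Its minimal resolution $S$ is a smooth intersection of three quadrics in $\PP^5$, on which the exceptional curves and the tropes are lines \cite{CF}.

In characteristic two the singularities depend on the $2$-rank $r$ of $\calJ$ \cite{Kat}. Katsura and Kond\=o \cite{KK} found intersections of three quadrics birational to $X$. Gonzalez-Hernandez \cite[Theorem 1.1]{GH} obtained such models over the field of definition of $\calC$, together with equations for $\calJ$. These models are only partial desingularisations: they have twelve nodes if $r=2$, singularities $2A_3+2D_4^0$ if $r=1$, and an elliptic singularity if $r=0$. For $r=2$ a resolution inside $\PP^5\times(\PP^3)^4$ is given in \cite[Section 6]{GH}, where it is also shown that the same blow-ups do not suffice in the other cases.

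Our main result replaces the partial desingularisation by the complete one, for every curve.

\begin{theorem}\label{main}
Let $\calC$ be a genus two curve over a perfect field $k$ of characteristic two. The minimal resolution $S$ of its Kummer surface has an explicit projectively normal embedding over $k$, with ideal generated by quadrics, in which all tropes and exceptional curves are lines. Its invariants are
\[
\begin{array}{l|ccc}
 &\text{degree}&\text{ambient space}&\text{number of quadrics}\\ \hline
r=2&44&\PP^{23}&210\\
r=1&204&\PP^{103}&5050\\
r=0&50&\PP^{28}&328
\end{array}
\]
\end{theorem}

The embeddings are given by monomials, and the precise statement is Theorem \ref{equations}. The degrees are much larger than the classical degree eight, but they cannot be lowered (Section \ref{least}). Write $\rho(\calJ)$ for the rank of the Galois invariant part of $\NS(\calJ_{\bar k})$.

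\begin{theorem}\label{optimal}
\begin{enumerate}
\item If $\rho(\calJ)=1$, every ample divisor $h$ on $S$ satisfies $h^2\geq44$, $204$ or $50$, according as $r=2$, $1$ or $0$.
\item If $k$ is algebraically closed and $r=0$, the least degree of a projective embedding of $S$ is $22$. It is attained by an intersection of quadrics in $\PP^{14}$.
\end{enumerate}
\end{theorem}

The hypothesis of (1) is met in each $2$-rank. For $r=1,2$ it holds for the geometric generic curve, whose $\ell$-adic monodromy is the full symplectic group \cite{AP}. So the singularities of the models in \cite{KK,GH} cannot in general be removed by another choice of three quadrics. Extra divisor classes change the answer (Section \ref{three}).

\begin{theorem}\label{octic}
Let $A$ be a non-supersingular abelian surface over an algebraically closed field of characteristic two, with $\lvert\disc\NS(A)\rvert\geq2^{27}$. Then the minimal resolution of $A/\langle\iota\rangle$ is a smooth complete intersection of three quadrics in $\PP^5$, and also a smooth quartic in $\PP^3$.
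\end{theorem}

This applies to all curves over $\overline{\mathbb F}_2$ in a dense open subset of moduli. Over an algebraically closed field, the three theorems determine the least degree of $S$ for every genus two curve, apart from those whose N\'eron--Severi lattice is one of finitely many. We do not settle these remaining lattices, and we have not optimised the constant $2^{27}$.

The configurations of tropes and exceptional curves are described in \cite{KK,GH}. We derive them again (Section \ref{resolution}), because we need the orders of the coordinates along them. Kond\=o and Mukai \cite{KM} have studied the Picard lattices and automorphism groups of these K3 surfaces. Our polarisation, and the auxiliary classes in Section \ref{least}, are modelled on the Weyl vectors and walls used in such computations \cite{Vin,Bor,Kon}. We claim no novelty for those classes, and we verify directly what we need about them. Over $\mathbb C$, smooth models of small degree and degrees of ample classes are studied in \cite{Deg,DM}.

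\section{Affine models of Kummer surfaces in characteristic two}

Throughout, $k$ is perfect of characteristic two, and curves on $S$ are considered over $\bar k$. By \cite{Kat}, if $r=2$ or $1$, then $X$ has singularities $4D_4$ or $2D_8$ respectively, and $S$ is a K3 surface. The \textbf{tropes} are the images in $S$ of the $2^r$ symmetric theta divisors. Pulling back to $\calJ$ identifies the orthogonal complement of the exceptional curves in $\Pic(S_{\bar k})_\Q$ with $\NS(\calJ_{\bar k})_\Q$. This identification is Galois equivariant and doubles the intersection form.

Since $k$ is perfect, $\calC$ has an equation $y^2+y=R(x)$ over $k$ in which all poles of $R$ have odd order \cite{CNP}. The orders are $(1,1,1)$, $(3,1)$ or $(5)$ for $r=2,1,0$. For a pair of points $(x_1,y_1),(x_2,y_2)$ put
\[
s=x_1+x_2,\qquad p=x_1x_2,\qquad z=y_1+y_2,\qquad v=z/s.
\]
Then $k(X)=k(s,p,z)$, with $z^2+z=R(x_1)+R(x_2)$. The constant term of $R$ cancels, so we omit it. In each case we define a smooth affine surface $U=\{F=0\}$ birational to $X$.

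\subsection{The ordinary case}
Over $\bar k$, change $x$ so that $R=c_1x+c_2/x+c_3/(x+1)$, with $c_i\neq0$. Put $(u_1,u_2,u_3)=(1,p,1+s+p)$ and $t_i=zu_i/s$. We have $\sum u_i=s$ and $z^2+z=s\sum c_i/u_i$. Hence $\sum t_i=z$ and $\sum c_i/t_i=z+1$, which gives
\[
F=t_1+\frac{c_1}{t_1}+t_2+\frac{c_2}{t_2}+t_3+\frac{c_3}{t_3}+1,\qquad U\subset\mathbb G_m^3.
\]
This has the shape of the Fermi surfaces of \cite{PS}. The map is birational because $u_i=t_i/t_1$. The surface is smooth because $F=1$ wherever its partial derivatives vanish.

On $\operatorname{Sym}^2\PP^1$, the function $u_i/s$ vanishes on the line of pairs containing the $i$-th pole of $R$, and has its pole on the line of double points. Together with $\sum u_i/s=1$, this characterises the three functions. As $z$ is defined over $k$, the Galois group permutes $t_1,t_2,t_3$.

\subsection{The almost ordinary case}
Over $k$ we may take $R=ax^3+bx+c/x$, with $ac\ne0$. Dividing the equation for $z$ by $s$ gives
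\[
F=sv^2+v+as^2+b+ap+c/p,\qquad U\subset\mathbb A^2_{s,v}\times\mathbb G_m.
\]
This is smooth, since $\partial F/\partial v=1$.

\subsection{The supersingular case}
Over $k$ we may take $R=ax^5+bx^3+cx$, with $a\ne0$. In the same way we get the smooth surface
\[
F=sv^2+v+a(p^2+s^2p+s^4)+b(p+s^2)+c,\qquad U\subset\mathbb A^3.
\]
The coordinates of the Kummer quartic \cite{Mul} are $(1:s:p:\kappa)$, where $\kappa=(v+ap^2+bp+c)/s$. In terms of $s,v,p,\kappa$, the surface $U$ is defined by
\begin{equation}\label{rules}
ap^2=s\kappa+v+bp+c,\qquad v^2=\kappa+asp+as^3+bs.
\end{equation}
So $k[U]$ is free over $k[s,\kappa]$ with basis $1,v,p,vp$.

\section{Computing the minimal resolution}\label{resolution}

In this section we prove the following.

\begin{proposition}\label{boundary}
The surface $U$ is the complement in $S_{\bar k}$ of the tropes and the exceptional curves. There is an ample divisor $W$, supported on these curves, which has degree one on each of them. It satisfies $W^2=44,204,50$ for $r=2,1,0$.
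\end{proposition}

We call these curves the \textbf{boundary curves}. It suffices to find $W$ with positive coefficients and the stated degrees. Every other curve meets the boundary, because $U$ is affine, so $W$ is then ample. Moreover $W^2$ is the sum of its coefficients.

We use the standard toric compactification \cite{Kho}. For $n\in\Z^3$, let $\mu(n)$ be the least $n$-weight of a monomial of $F$, and let the initial form $F_n$ be the sum of the terms of that weight. Take a fan of smooth cones whose support contains every $n$ for which $F_n$ is not a monomial. The closure $\overline U$ of $U$ in the toric variety is proper, by the valuative criterion. Suppose that $F_n$ is constant on the relative interior of a cone and defines a smooth hypersurface of the torus. Then $\overline U$ is smooth along the corresponding orbit and meets it transversally in $F_n=0$. Along a curve belonging to a ray $n$, the monomial $\chi^m$ has order $\langle n,m\rangle$. The residue of $\chi^m/F$ times the invariant $3$-form has order
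\begin{equation}\label{residue}
\langle n,m\rangle-\mu(n)-1.
\end{equation}

\subsection{The ordinary case}
Take as rays the eight vertices and the twelve midpoints of edges of the cube $[-1,1]^3$. Take as two-dimensional cones those spanned by a vertex and an adjacent midpoint. Up to inverting, scaling and permuting the variables, the initial forms are $t_1+t_2+t_3$ and $t_1+t_2$. So $\overline U$ is smooth, and each ray $n$ gives one smooth rational curve $B_n$. Their dual graph is the cube with every edge subdivided. By \eqref{residue} with $m=0$, the canonical bundle is trivial. Hence $\overline U=S_{\bar k}$, by uniqueness of minimal models, and $B_n^2=-2$.

Let $w_1,w_2,w_3$ be the Weierstrass points. Three of the symmetric theta divisors consist of the pairs containing some $w_i$. The fourth is the closure of the locus $y_1=y_2$, $x_1\ne x_2$, since $y$ has polar divisor $w_1+w_2+w_3$. Let $\Gamma\subset\calJ$ be a prime divisor other than the first three. Along $\Gamma$ the ratios $t_i/t_j$ are units. If the $t_i$ have poles there, then $z=1+\sum c_i/t_i=1$ and $s=z/t_1=0$ on $\Gamma$. This is impossible, because that locus is contracted to the origin of $\calJ$. If the $t_i$ vanish there, then $z=0$ and $\sum c_i/u_i=0$ on $\Gamma$. The second equation excludes the diagonal, so $\Gamma$ is the fourth theta divisor. Thus each of the twenty $B_n$ is a trope or an exceptional curve, and there are $4+16$ of these.

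The divisor
\[
W=\frac52\sum_{\text{vertices}}B_n+2\sum_{\text{midpoints}}B_n-\frac12\dv(t_1t_2t_3)
\]
has positive integer coefficients and degree one on every $B_n$, and $W^2=44$.

\subsection{The almost ordinary case}
Order the coordinates as $(s,v,p)$. Take the rays $e_1,e_2$ and
\[
P_j=(-2,-1,j)\quad(|j|\le4),\qquad Q_j=(2-|j|,-1,j)\quad(1\le|j|\le4),
\]
\[
Q_0=(1,-1,0),\qquad R_\pm=(-1,0,\pm2),
\]
so that $P_{\pm4}=Q_{\pm4}$. The cone $\langle e_1,e_2\rangle$ gives the chart containing $U$. The other cones join consecutive rays in the following chains, shown with the monomials of their initial forms:
\[
\begin{array}{c|c|c|c|c}
P_{-4},\dots,P_4&Q_{\pm1},\dots,Q_{\pm4}&Q_{-1},Q_0,Q_1&P_{\pm4},R_\pm,e_2&Q_{\pm1},e_1\\ \hline
sv^2,\ s^2&sv^2,\ p^{\mp1}&sv^2,\ v&s^2,\ p^{\mp1}&v,\ p^{\mp1}
\end{array}
\]
These cones are smooth, and with $\langle e_1,e_2\rangle$ they account for the nine edges of the Newton polytope. The displayed edges are primitive, and the faces belonging to $P_{\pm4}$ and $Q_{\pm1}$ are unimodular triangles. So $\overline U$ is smooth, and $\overline U\setminus U$ consists of eighteen smooth rational curves, which we name after their rays. The $P_j$ and $Q_j$ form a cycle of length sixteen, and $R_\pm$ is attached at $P_{\pm4}$. By \eqref{residue} with $m=(1,1,0)$, the form $ds\wedge dp/p$ has no zeros or poles. Hence $\overline U=S_{\bar k}$.

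Outside the two symmetric theta divisors of $\calJ$, the functions $s,z,p^{\pm1}$ are regular. So is
\[
v=z/s=(as^2+b+ap+c/p)/(z+1),
\]
since $s=z+1=0$ is not a divisor of $\calJ$. The eighteen curves are therefore the two tropes and the sixteen exceptional curves. Writing $\binom j2=j(j-1)/2$ for all $j\in\Z$, we take
\[
W=\sum_{|j|\le4}\Big(9+\binom j2\Big)P_j+\sum_{|j|\le3}\Big(9+\binom j2\Big)Q_j+7R_++9R_-.
\]
It has degree one on each boundary curve, and $W^2=204$.

\subsection{The supersingular case}
The closure of $U$ in $\mathbb A^1_s\times\PP^2$ is a conic bundle. Its curve at infinity $C_1$ is given by $sv^2=ap^2$ and belongs to the ray $(0,-1,-1)$. The derivative in $s$ shows that the surface is smooth along $C_1$. To complete it over $s=\infty$, add the rays
\[
C_0=(-2,-3,-4),\quad C_2=(-2,-3,-3),\quad T=(-2,-3,-2),\quad C_3=(-1,-1,-2)
\]
and the chains of cones $(C_0,C_1)$, $(C_0,C_2,T,e_3)$ and $(C_0,C_3,e_2)$. Their initial forms are $sv^2+ap^2$, $sv^2+as^4$ and $a(p^2+s^2p+s^4)$. On $C_0$ it is $sv^2+a(p^2+s^2p+s^4)$. So $\overline U$ is smooth. The ray $C_3$ gives two curves $C_3,C_4$, on which $p/s^2$ equals the two primitive cube roots of unity. Each other ray gives one curve. All six are smooth and rational; $C_0$ meets $C_1,\dots,C_4$, and $T$ meets $C_2$. The pole orders are
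\begin{equation}\label{poles}
\begin{array}{c|ccccc}
&T&C_2&C_0&C_3,C_4&C_1\\ \hline
s&2&2&2&1&0\\
v&3&3&3&1&1\\
p&2&3&4&2&1\\
\kappa&2&4&6&3&2
\end{array}
\end{equation}
The first row is a fibre of $s$, so $T^2=-1$ and $C_i^2=-2$ for $i\neq1$. The zero divisor of $p$ meets $C_1$ once, transversally, so $C_1^2=-3$. Formula \eqref{residue} for $ds\wedge dp$ gives
\[
-K=2C_0+C_1+C_2+C_3+C_4,\qquad K^2=-1.
\]

Let $H$ be the polar divisor of $\kappa$. Then $H\cdot C_i=0$, and $H$ is positive on every other curve. The sections $1,s,p,\kappa$ of $H$ have no common zero: $\kappa$ does not vanish on the $C_i$, nor $s$ on $T\setminus C_2$, nor $1$ on $U$. So $\overline U\to X_{\bar k}$ is a morphism contracting exactly the $C_i$. None of these is a $(-1)$-curve, so $\overline U=S_{\bar k}$, and $T$ is the trope. The divisor
\[
W=10T+11C_2+13C_0+6C_3+6C_4+4C_1
\]
has degree one on each boundary curve, and $W^2=50$. This proves Proposition \ref{boundary}. \qed

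\section{Computing the projective embeddings}

\subsection{Very ampleness in characteristic two}
Here we work over $\bar k$. We use the vector bundle method of Reider \cite{Rei}; compare \cite{Knu} for K3 surfaces and \cite{Har} for rational surfaces. We include the argument because the criteria for K3 surfaces are usually stated outside characteristic two.

\begin{lemma}\label{reider}
Let $Y$ be a smooth projective surface with $|-K|\ne\emptyset$, and let $L=h-K$ be nef with $L^2>0$. Let $Z$ be a curvilinear subscheme of length $\ell$, minimal among those failing to impose independent conditions on $|h|$. If $4\chi(\mathcal O_Y)+L^2-4\ell>2$, then $Z$ lies on an effective divisor $D$ with
\[
2D\cdot L\le L^2,\qquad D\cdot L-D^2\le\ell,\qquad D\cdot L\le2\ell.
\]
\end{lemma}

\begin{proof}
By minimality $Z$ has the Cayley--Bacharach property. So there is an extension $0\to\mathcal O_Y\to E\to\mathcal I_Z(L)\to0$ with $E$ locally free \cite[Theorem 5.1.1]{HL}. We have $\chi(\mathcal End\,E)=4\chi(\mathcal O_Y)+L^2-4\ell>2$. Also $h^2(\mathcal End\,E)\le h^0(\mathcal End\,E)$, because $-K$ is effective. Hence $E$ has a non-scalar endomorphism, and therefore one of rank one. Its kernel $M_1$ and the saturation $M_2$ of its image are line bundles with $M_1+M_2-L$ effective. One of them, $M$, satisfies $2M\cdot L\geq L^2$. It cannot map into $\mathcal O_Y$, so its map to $\mathcal I_Z(L)$ defines $D\in|L-M|$ containing $Z$. Since $E/M$ is torsion free, $M\cdot D\le c_2(E)=\ell$. Finally the Hodge index theorem gives $D^2\le D\cdot L/2$, whence $D\cdot L\le2\ell$.
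\end{proof}

\begin{proposition}\label{criterion}
An ample divisor $h$ on $Y$ defines a projectively normal embedding with ideal generated by quadrics in each of the following cases.
\begin{enumerate}
\item $Y$ is a K3 surface, no class $e$ has $e^2=0$ and $1\le e\cdot h\le3$, and either $h^2>36$, or $h$ is primitive with $h^2=8$.
\item $Y=S$ and $r=0$.
\end{enumerate}
An ample divisor with $h^2=4$ on a K3 surface is very ample if no class $e$ has $e^2=0$ and $1\le e\cdot h\le2$.
\end{proposition}

\begin{proof}
In case (1), apply Lemma \ref{reider} with $\ell\le3$. The Hodge index theorem gives $D^2\le0$; for $h^2=8$ the only alternative would be $h=2D$. Now $0<D\cdot h\le\ell+D^2$, and $D^2=0$ is excluded. So $\ell=3$, $D^2=-2$ and $D\cdot h=1$. Thus $h$ is very ample, and any three collinear points of $Y$ lie on one of its finitely many lines. The same argument with $\ell\le2$ proves the assertion for $h^2=4$.

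In case (2) we have $-K\cdot h\geq6$. The divisor $L=h-K$ is nef, since $C_1$ is the only curve on which $K$ is positive, and $K\cdot C_1=1$. Also $L^2\geq12$. Suppose that Lemma \ref{reider} gives a divisor $D$, with $\ell\le2$. Then $0<D\cdot h\le2+D^2+K\cdot D$, so $K+D$ is effective by Riemann--Roch. This gives $D\cdot L\geq-K\cdot L\geq5$, a contradiction. So $h$ is very ample.

Let $\Gamma$ be a general hyperplane section, of genus $g$. In case (1) it is a canonical curve with no trisecant lines, and $g\neq6$. So it is neither trigonal nor a plane quintic. In case (2) its degree is at least $2g+4$. By the theorems of Noether--Petri and Saint-Donat, valid in all characteristics \cite{SD1,SD2}, the ring $\bigoplus H^0(\Gamma,nh)$ is generated in degree one with relations generated in degree two. Moreover $H^1(Y,nh)=0$ for $n\ge0$. This follows from duality and the connectedness of a smooth member in case (1), and by induction from $H^1(\Gamma,nh)=0$, $n\geq1$, in case (2). So the ring of $\Gamma$ is the quotient of $\bigoplus H^0(Y,nh)$ by a linear form, and its generators and relations lift.
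\end{proof}

\subsection{Computing the equations}
Define sets of monomials by
\begin{align*}
\calM_2&=\Big\{t_1^{m_1}t_2^{m_2}t_3^{m_3}: m\in\Z^3,\ \textstyle\sum\binom{m_i}2\le1\Big\},\\
\calM_1&=\Big\{s^iv^lp^m: i,l\geq0,\ m\in\Z,\ 2i+l+\textstyle\binom m2\le9\Big\},\\
\calM_0&=\big\{s^i\kappa^jv^lp^m: i,j\ge0,\ l,m\in\{0,1\},\ 2i+2j+3l+2m\le10,\ 2i+6j+3l+4m\le13\big\}.
\end{align*}
They have $32$, $154$ and $29$ elements. Define $\calM_2'$ by replacing the bound $1$ by $0$, and $\calM_1'$ by replacing the bound $9$ by $5$. These have $8$ and $50$ elements. For $\alpha\in\calM_r'$, all monomials of $\alpha F$ lie in $\calM_r$. So $\alpha F$ defines a linear form $\lambda_\alpha$ in variables $x_\beta$ indexed by $\beta\in\calM_r$.

\begin{theorem}\label{equations}
The monomials $\calM_r$ span $H^0(S_{\bar k},W)$ and define an embedding with the properties in Theorem \ref{main}. For $r=1,2$ its ideal is generated by
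\[
\lambda_\alpha\quad(\alpha\in\calM_r'),\qquad x_\alpha x_\beta-x_\gamma x_\delta\quad(\alpha\beta=\gamma\delta).
\]
For $r=0$ the quadrics are the linear relations among the products of pairs of elements of $\calM_0$, after reducing these by \eqref{rules} to have degree at most one in each of $v$ and $p$. The monomials are defined over $k$ if $r\le1$. If $r=2$, the Galois invariants of their span are coordinates over $k$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{equations}]
We first check that Proposition \ref{criterion} applies to $W$. If $r=2$, a curve outside the boundary meets at least two boundary curves, because it is orthogonal to every $\dv t_i$. So it has degree at least four. If $r=1$, it has degree at least seven. An isotropic class of degree $1$, $2$ or $3$ would be effective, hence supported on at most three boundary curves. These span a negative definite lattice, so no such class exists. Riemann--Roch now gives $h^0(W)=24,104,29$ and $h^0(2W)=90,410,107$, and hence the table in Theorem \ref{main}.

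The orders computed in Section \ref{resolution} show that $\calM_r\subset H^0(W)$. For $r=1$ this uses $\binom m2+jm+\binom j2=\binom{m+j}2\geq0$. For $r=0$, the two inequalities bound the poles along $T$ and $C_0$. By \eqref{poles}, the pole order along $C_2$ is the mean of these two. Those along $C_3$ and $C_1$ are at most a half and a third of that along $C_0$.

For $r=0$ the $29$ monomials are independent. For $r=1$ the $104$ monomials with $i\le1$ are independent. For $r=2$, recall that Newton polytopes add under multiplication. Thus if $FG$ is in the span of $\calM_2$, then $G$ is in the span of $\calM_2'$, which leaves $32-8=24$ independent sections. So $\calM_r$ spans $H^0(W)$, and for $r=1,2$ the $\lambda_\alpha$ span the linear relations. The set $\calM_2$ is Galois stable, which gives the statement about the field of definition.

It remains to identify the quadrics for $r=1,2$. Modulo the binomials, a quadric vanishing on $S$ is a multiple $FG$ supported on $\calM_r\calM_r$. It suffices to show that each monomial of $G$ lies in $\calM_r\calM_r'$, and we again use Newton polytopes.

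For $r=2$, write its exponent as $n+(1,1,1)$. Then $|n_i|\le2$, and $|n_i|+|n_j|\le3$ for $i\neq j$. So at most one $|n_i|$ equals two, and the monomial lies in $\calM_2\calM_2'$.

For $r=1$, let it be $s^iv^lp^m$. Then $i\le6$ and $-5\le m\le7$. Write $m=m_1+m_2$ with $|m_1-m_2|\le1$ and $\binom{m_2}2\le\binom{m_1}2$. Considering the term $as^2$ of $F$ gives
\[
2i+l\le\Big(9-\binom{m_1}2\Big)+\Big(5-\binom{m_2}2\Big).
\]
Both summands are non-negative, and they are both odd only when they are $9$ and $5$. So $s^iv^l$ can be split according to the two bounds unless it is $s^7$, which is excluded.
\end{proof}

\section{The least degree of a smooth model}\label{least}

We now prove Theorem \ref{optimal}. Let $N\subset\Pic(S_{\bar k})$ be the lattice spanned by the boundary curves. It is hyperbolic, of rank $17$ if $r>0$ and $6$ if $r=0$. If $\rho(\calJ)=1$, an ample divisor $h$ on $S$ lies in $N_\Q$, hence in the dual lattice $N^*$.

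When $r>0$, Riemann--Roch shows that $h$ is orthogonal to no class of square $-2$ in $N$. Replace $h$ by an element minimising $h\cdot W$ in its orbit under the isometries of $N$ preserving the positive cone. For every such isometry $g$ we then have
\begin{equation}\label{reduced}
h\cdot(gW-W)\geq0.
\end{equation}
Reflections give $h\cdot B\geq1$ for every boundary curve $B$. They also give $h\cdot\eps\geq0$ for every $\eps\in N^*$ with $\eps^2=-1$, $2\eps\in N$ and $W\cdot\eps>0$. When $r=0$ we leave $h$ unchanged.

Consider the cone
\[
\Delta=\{x\in N_\R: x\cdot B\geq0\text{ for all boundary curves }B\}.
\]
It contains $h-W$, and $W$ is positive on $\Delta\setminus\{0\}$. If $h$ is non-negative on $\Delta$, then $h^2\geq h\cdot W\geq W^2$, as required. We will show that otherwise $h^2$ is even larger.

We specify a class $x$ by its degrees, writing $x=\sum(x\cdot B)[B]$. The possible degree vectors are those annihilating the relations among the boundary curves. If $x$ spans an extremal ray of $\Delta$, the curves of degree zero span $x^\perp$; we call them the \textbf{complement} of $x$. If the complement is negative semidefinite, then $x^2\geq0$, and so $h\cdot x\geq0$. The rays on which $h$ might be negative are handled by the next lemma.

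\begin{lemma}\label{tail}
Write $h$ as a linear combination of certain classes. Suppose that these include a class $\eps$ as above and boundary $(-2)$-curves $B_1,\dots,B_n,B',B''$, with coefficients $\beta,\alpha_1,\dots,\alpha_n,\alpha',\alpha''$. Suppose that $\eps,B_1,\dots,B_n$ is a chain with consecutive products one, that $B_n\cdot B'=B_n\cdot B''=1$, and that $\eps,B_1,\dots,B_n,B''$ have no further non-zero products with the other classes used. If $\beta\geq0$, then
\[
\alpha_i\geq0,\qquad \alpha'\geq\alpha_n/2,\qquad \alpha_1+\dots+\alpha_n+\alpha'+\alpha''\geq\binom{n+2}3.
\]
If moreover $B'$ begins a chain of boundary curves meeting no further class used, then $\alpha''>0$.
\end{lemma}

\begin{proof}
From $h\cdot\eps\geq0$ we get $\alpha_1\geq\beta$. From $h\cdot B_i\geq1$ we get $\alpha_{i+1}-\alpha_i\geq i$ and $\alpha'+\alpha''-\alpha_n\geq n$. From $h\cdot B''>0$ we get $\alpha''<\alpha_n/2$. This gives the inequalities. If $\alpha''\le0$, the coefficients keep increasing along the chain beginning at $B'$. Then $h$ is negative on its last curve, a contradiction.
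\end{proof}

If all coefficients in such an expression are non-negative, and $h$ is non-negative on all classes used, then $h^2$ is at least the sum of the coefficients of the curves. In that case $h^2\geq\binom{n+2}3$.

\subsection{The ordinary case}
Let $n_1,\dots,n_4$ be the vertices of one tetrahedron inscribed in the cube, so that $\sum n_i=0$. Write $V_i,V_i',E_{ij}$ for the curves of the rays $n_i$, $-n_i$, $(n_i-n_j)/2$, and $[i],[i'],[ij]$ for their symbols. Thus $E_{ij}$ meets $V_i$ and $V_j'$. The relations are the $\dv t_i$, so the degree vectors are those with $\sum d_nn=0$.

\emph{Step 1: inequalities for $h$.} For $\{i,j,k,l\}=\{1,2,3,4\}$ put
\[
\eps_i=[i]+[i'],\qquad\eps_{ij}=[ij]+[ji],\qquad\tau_{ijk}=[ij]+[jk]+[ki].
\]
Let $\Sigma_{ij}$ be the sum of the eight curves $E$ other than $E_{ij},E_{ji},E_{kl},E_{lk}$. Comparing degrees gives
\begin{align*}
2\eps_i&=-V_i-V_i'+\sum_{m\ne i}(V_m+V_m')+\sum_{m,m'\neq i}E_{mm'},\\
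4\eps_{ij}&=2(V_k+V_k'+V_l+V_l'+E_{kl}+E_{lk}-E_{ij}-E_{ji})+\Sigma_{ij},\\
4\tau_{ijk}&=3(V_l+V_l')+\sum_{m\ne l}(V_m+V_m'+2E_{lm}+2E_{ml})+E_{ji}+E_{kj}+E_{ik}-E_{ij}-E_{jk}-E_{ki}.
\end{align*}
Hence $\eps_i^2=\eps_{ij}^2=-1$, $\tau_{ijk}^2=-\frac34$, and
\[
\eps_i\cdot\eps_j=1,\qquad\eps_i\cdot\tau_{ijk}=\eps_{ij}\cdot\eps_{ik}=\tfrac12,\qquad\eps_i\cdot\eps_{ij}=\eps_{ij}\cdot\tau_{ijk}=0.
\]
Modulo two, $\Sigma_{ij}$ is the divisor of a product of two of $t_1,t_2,t_3$, so $\Sigma_{ij}\in2N$. It follows that $2\eps_i$, $2\eps_{ij}$ and $\eps_i+2\tau_{ijk}$ lie in $N$. In particular $h\cdot\eps_i\geq0$ and $h\cdot\eps_{ij}\geq0$.

The three classes $\eps_m+2\tau_{ijk}$, for $m=i,j,k$, are orthogonal and have square $-2$. Among the seventeen curves other than $E_{ij},E_{jk},E_{ki}$, the $m$-th meets only $V_m$ and $V_m'$, once each. A cube is the graph $K_{4,4}$ minus a perfect matching, so these $17+3$ classes again form a subdivided cube. This defines an isometry $g$ of $N$. Since $W\cdot\eps_m=5$ and $W\cdot\tau_{ijk}=6$, the class $W+16\tau_{ijk}$ has degree one on the new configuration. It therefore equals $gW$, and \eqref{reduced} gives $h\cdot\tau_{ijk}\geq0$.

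\emph{Step 2: the cone $\Delta$.} Suppose that $d\in\Delta$ and $h\cdot d<0$. Subtracting non-negative multiples of $\eps_i$ and of $E_{ij}=[i]+[j']-2[ij]$, we can arrange that $d\in\Delta$ has degree zero on one of the two tetrahedra. By symmetry we may assume that $d=\sum d_i[i]+\sum d_{ij}[ij]$. The relations say that
\[
d_i+\tfrac12\sum_j(d_{ij}-d_{ji})
\]
is independent of $i$, hence equal to $\frac14\sum d_i$. Regard $[ij]$ as an arrow from $i$ to $j$, and subtract multiples of directed cycles until the support contains none. If the remainder is non-zero, the common value above is positive. Then each $i$ has $d_i>0$ or an outgoing arrow. Choosing one of these for each $i$ gives a rooted forest in the support. Such a forest supports a unique ray of $\Delta$: give a root the size of its tree, and give an arrow twice the number of vertices whose path to the root uses it. By induction on the support, $d$ is a non-negative combination of cycles and rooted forests.

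Cycles of length two and three are the $\eps_{ij}$ and $\tau_{ijk}$. The complement of a cycle of length four is a disjoint union of cycles, so it is negative semidefinite. Up to symmetry there are nine rooted forests on four vertices. Three of them give
\[
[1]+[2]+[3]+[4],\qquad2[1]+[3]+[4]+2[21],\qquad[1]+[3]+[21]+[43],
\]
with complements $4D_4$, $A_3+D_4+\widetilde D_8$ and $2D_8$. Four more give
\begin{align*}
3[1]+[4]+2[21]+2[31]&=3\eps_1+2V_1'+E_{41},\\
3[1]+[4]+4[21]+2[32]&=4\eps_{12}+3E_{12}+2V_2'+E_{42},\\
2[1]+[21]+[31]+[41]&=2\eps_1+V_1',\\
2[1]+3[21]+[32]+[42]&=3\eps_{12}+2E_{12}+V_2'.
\end{align*}
The class $h$ is non-negative on all of these. So, up to symmetry, it is negative on one of the remaining two:
\[
x=2[1]+3[21]+2[32]+[43],\qquad x'=2[1]+[21]+2[31]+[43].
\]

\emph{Step 3: the case $h\cdot x<0$.} The complement of $x$ is the chain
\[
E_{12},V_2',E_{42},V_4,E_{41},V_1',E_{31},V_3,E_{34},V_4',E_{24},V_2,E_{23},V_3',E_{13},
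\]
with $E_{14}$ attached at $V_4'$. Since $x\cdot\eps_{12}=-\frac12$, we can write $h$ in terms of these curves and $\eps_{12}$, and the coefficient of $\eps_{12}$ is positive. Lemma \ref{tail} applies with $n=10$ and $B''=E_{14}$. So the first ten curves and $E_{14}$ have non-negative coefficients. The coefficient of $E_{13}$ is $h\cdot\tau_{132}\geq0$. As $h$ is positive on each curve, the coefficients increase from $E_{13}$ back to $V_4'$. Thus all are non-negative, and $h^2\geq220$.

\emph{Step 4: the case $h\cdot x'<0$.} The complement of $x'$ is the chain
\[
V_1',E_{41},V_4,E_{42},V_2',E_{32},V_3,E_{34},V_4',E_{24},V_2,E_{23},V_3',E_{13},
\]
with $E_{12}$ attached at $V_2'$ and $E_{14}$ at $V_4'$. We have $x'\cdot\eps_1=x'\cdot\eps_{13}=-\frac12$. Write $h$ as $2\beta\eps_1+2\gamma\eps_{13}+\alpha E_{12}+\delta E_{14}$ plus a combination of the chain. The sum $\phi$ of $\eps_1$, $\eps_{13}$ and the fourteen curves of the chain is isotropic with $W\cdot\phi>0$. So the four numbers
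\[
\beta+\gamma=-h\cdot x',\qquad\alpha+\gamma=h\cdot\eps_{12},\qquad\beta+\delta=h\cdot\tau_{143},\qquad\alpha+\delta=h\cdot\phi
\]
are non-negative. That is, $\min(\alpha,\beta)+\min(\gamma,\delta)\geq0$. Comparing degrees gives the relation
\begin{multline*}
2(\eps_1+V_1'+E_{41}+V_4+E_{42}+V_2')+E_{12}+E_{32}\\
=2(\eps_{13}+E_{13}+V_3'+E_{23}+V_2+E_{24}+V_4')+E_{14}+E_{34}.
\end{multline*}
Adding a multiple of it, we can make $\alpha,\beta,\gamma,\delta$ all non-negative. Lemma \ref{tail} now applies at both ends, with $n=5$ and $n=6$. It shows that every coefficient is non-negative, except perhaps that of $V_3$. That one is at least $2\alpha'-\alpha_5\geq0$, in the notation of the first application, because $h\cdot E_{32}>0$. Hence $h^2\geq56$.

In all cases $h^2\geq44$. \qed

\subsection{The almost ordinary case}
The only relation is $\dv p$, which has coefficient $j$ on $P_j$ and $Q_j$, and $\pm2$ on $R_\pm$. So the extremal rays of $\Delta$ are $[P_0]$, $[Q_0]$, and those supported on one zero and one pole of $p$. The class $\eps=[P_0]$ satisfies
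\[
2\eps=\sum_{|j|\le4}(|j|-2)P_j+2\sum_{|j|\le3}Q_j+R_++R_-.
\]
So $\eps^2=-1$ and $h\cdot\eps\geq0$, and likewise for $[Q_0]$. Up to symmetries of the graph, the other supports are as follows. Here $T_{a,b,c}$ is the tree with three arms of $a,b,c$ vertices, counting the centre.
\begin{itemize}
\item $(P_i,P_{-j})$ with $1\le i,j\le4$. The class $j[P_i]+i[P_{-j}]$ equals $(i+j)\eps$ plus an effective divisor. The coefficients of that divisor fall linearly from $ij$ at $P_0$ to $0$ at $P_i$ and $P_{-j}$.
\item $(P_i,Q_{-j})$ with $1\le i\le j\le3$. The complement is $T_{2,4-i,4+j}+T_{2,4-j,4+i}$, which is negative semidefinite unless $(i,j)=(1,3)$. In that case
\[
6[P_1]+2[Q_{-3}]=7\eps+6P_0+5P_{-1}+4P_{-2}+3P_{-3}+2P_{-4}+R_-.
\]
\item $(R_+,R_-)$. The complement is $\widetilde A_{15}$.
\item $(P_i,R_-)$. For $i=4,3,2$ the complement is $A_{15}+A_1$, $A_{16}$, $D_{16}$ respectively.
\end{itemize}
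So we may assume that $h$ is negative on the remaining class $x=2[P_1]+[R_-]$. Its complement is the chain $P_0,P_{-1},\dots,P_{-4},Q_{-3},\dots,Q_3,P_4,P_3,P_2$, with $R_+$ attached at $P_4$. Since $x\cdot\eps=-\frac12$, we can write $h$ in terms of these curves and $\eps$, with a positive coefficient of $\eps$. Lemma \ref{tail} applies with $n=13$, $B'=P_3$ and $B''=R_+$. The coefficient of $P_2$ is at least $2\alpha'-\alpha_{13}\geq0$. So all coefficients are non-negative, and $h^2\geq455$.

In all cases $h^2\geq204$. \qed

\subsection{The supersingular case}
The six boundary curves are independent, so the complement of an extremal ray of $\Delta$ is obtained by removing one of them. Removing $T$ leaves the exceptional locus, and removing $C_1$ leaves a fibre. Removing $C_0$ or $C_2$ leaves a disjoint union of parts of these. After removing $C_3$, we can contract $T,C_2,C_0,C_4,C_1$ in turn as $(-1)$-curves, and similarly for $C_4$. Every complement is thus negative semidefinite, so $h^2\geq50$. This completes the proof of Theorem \ref{optimal}(1). \qed

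The hypothesis $\rho(\calJ)=1$ holds, for instance, for $y^2+y=x^5+cx$ over the perfect closure of $\overline{\mathbb F}_2(c)$. The finite singular fibres of the conic bundle lie over $s^5=1$. They have equation $s\xi^2+\xi=s^4+c$, with $\xi=v+s^2p$, so each is a pair of conjugate lines. Hence all invariant classes lie in $N_\Q$.

\begin{proof}[Proof of Theorem \ref{optimal}(2)]
Let $\Lambda\subset\Pic S$ be the orthogonal complement of the $C_i$. Let $G$ be the group generated by the reflections in its classes of square $-2$; it fixes $K$. Curves on $\calJ$ are nef, so every curve other than the $C_i$ projects to a non-zero element of the closed positive cone of $\Lambda_\R$. This has two consequences. First, any other negative curve meets $-K$, so it is a $(-1)$-curve. Second, let $e$ be a smooth rational curve with $e^2\in\{-1,0\}$, and let $g\in G$. Then $\chi(ge)\geq1$ and $H\cdot ge>0=H\cdot K$, so $ge$ is effective.

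Next we construct a ruling. Let $\omega$ be the value of $p/s^2$ on $C_3$. For $\lambda\in k$ put $\mu=\lambda^2/a$, $\nu=\mu^2+b\omega^2/a$ and $\eta=a\nu^2+b\nu+c$. The curve
\[
v=\lambda s+\eta,\qquad p=\omega s^2+\mu s+\nu
\]
lies on $U$ exactly when $\eta^2+\lambda=b\mu$, a separable equation of degree sixteen in $\lambda$. Its closure is a section of the conic bundle. It meets the boundary only at the point $v/s=\lambda$ of $C_3$, so it is a $(-1)$-curve. Two such curves meet only if the difference $\delta$ of their parameters satisfies $\delta^5+ab\delta+a^2=0$. So two of them, $e$ and $e'$, are disjoint.

The class $f=C_3+e+e'$ is nef, with $f^2=0$ and $K\cdot f=-2$. It defines a ruling with section $C_0$, and $C_1,\dots,C_4$ lie in distinct fibres. Every other component of a reducible fibre is a $(-1)$-curve, and meets $C_1+\dots+C_4$ exactly once. So the reducible fibres are $C_i+\sum_je_{ij}$, with three curves $e_{ij}$ for $i=1$ and two for $i=2,3,4$. Put $\sigma=C_0+2f$. Every class has the form $h=n\sigma+\beta f-\sum m_{ij}e_{ij}$, with
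\[
h^2=2n^2+2n\beta-\sum m_{ij}^2.
\]

Let $h$ be ample, and replace it by an element of its $G$-orbit minimising the positive integer $n=h\cdot f$. It remains positive on the $C_i$ and the $e_{ij}$. So $\beta\geq1$, $m_{ij}\geq1$ and $\sum_jm_{ij}\le n-1$; in particular $n\geq4$. For $n=4,5,6$ this gives
\[
h^2\geq2n^2+2n-\big((n-3)^2+2\big)-3\big((n-2)^2+1\big)=22,\ 24,\ 22.
\]
For any choice of indices $j_i$, the class $\alpha=\sigma-\sum_ie_{ij_i}$ lies in $\Lambda$ and has square $-2$. Its reflection sends $f$ to $f+\alpha$. Minimality therefore gives $\sum_i\max_jm_{ij}\le2n+\beta$. So for $n\geq7$,
\[
h^2\geq2n^2+2n\beta-(n-1)(2n+\beta)\geq3n+1\geq22.
\]

Finally, the divisor $h=4C_0+2f+C_1+\sum_{i=2}^4(2C_i+e_{i2})$ has $h^2=22$. It is positive on $C_0$ and on all components of fibres, and every other curve meets $f$. So it is ample. By Proposition \ref{criterion} it embeds $S$ as an intersection of quadrics in $\PP^{14}$.
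\end{proof}

\section{Kummer surfaces that are smooth intersections of three quadrics}\label{three}

We find the required polarisations by averaging over a genus, as in the Conway--Thompson argument \cite{MH}. We use the Siegel--Weil formula \cite{Sie,Wei} in the following form. Let $M$ be an even positive definite lattice of rank $n\geq5$, let $q(x)=x^2/2$, and let $\gamma\in M^*$ and $m>0$. As $g$ runs over $O(M)(\Q)\backslash O(M)(\mathbb A_f)$, the mean number of $x\in g(\gamma+M)$ with $q(x)=m$ is
\begin{equation}\label{siegel}
\frac{(2\pi)^{n/2}\,m^{n/2-1}}{\Gamma(n/2)\sqrt{\disc M}}\prod_\ell\delta_\ell.
\end{equation}
Here $\delta_\ell$ is the limit of $\ell^{j(1-n)}\#\{x\in M/\ell^jM: q(x+\gamma)-m\in\ell^j\Z_\ell\}$.

\begin{proof}[Proof of Theorem \ref{octic}]
The resolution is a K3 surface \cite{Kat}. Its Picard lattice $\Lambda$ has signature $(1,n)$, with $16\le n\le19$. It contains the lattice $E$ of exceptional curves, of type $4D_4$ or $2D_8$. Since the singularities are rational, classes in $E^\perp$ descend to $A/\langle\iota\rangle$. So $E^\perp(2)$ has finite index in $\NS(A)$, which has rank at most four. Therefore
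\[
\lvert\disc\Lambda\rvert\geq\frac{\lvert\disc E^\perp\rvert}{\lvert\disc E\rvert}\geq2^{-12}\lvert\disc\NS(A)\rvert\geq2^{15}.
\]
At every prime, $E$ contains a unimodular lattice of rank at least eight; at two, use $4A_2$ or $2A_6$. So $\Lambda^*/\Lambda$ needs at most $\operatorname{rk}\Lambda-8$ generators. By \cite[Corollaries 1.13.3 and 1.13.5]{Nik}, $\Lambda$ is unique in its genus and splits off a hyperbolic plane, with standard basis $e,f$.

Let $d=2$ or $4$ and $h=e+df$, and let $M$ be $h^\perp$ with the sign of the form reversed. Then $\disc M=2d\lvert\disc\Lambda\rvert\geq2^{17}$. Let $\gamma\in M^*$ be the projection of $f$. Isotropic classes of degree $j$ correspond to vectors of $j\gamma+M$ with $q=j^2/4d$. Call a vector \textbf{bad} if it is one of these, with $1\le j\le2$ for $d=2$ and $1\le j\le3$ for $d=4$, or if it lies in $M$ and has $q=1$. We count the latter up to sign.

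Each $M\otimes\Z_\ell$ has an even unimodular summand of rank six. For such a summand the density at $t\in\Z_\ell$ is, for a sign $\epsilon$,
\[
(1-\epsilon\ell^{-3})\sum_{i=0}^{v_\ell(t)}(\epsilon\ell^{-2})^i\le\frac{1-\ell^{-3}}{1-\ell^{-2}}.
\]
Averaging over the other variables gives the same bound for $\delta_\ell$. So $\prod\delta_\ell\le\zeta(2)/\zeta(3)<1.37$. For $16\le n\le19$ we have $(2\pi)^{n/2}/\Gamma(n/2)<482$. Also $\frac12+\sum_j(j^2/4d)^7<0.52$. By \eqref{siegel}, the mean number of bad vectors is less than
\[
482\cdot1.37\cdot0.52\cdot2^{-17/2}<1.
\]
So there are none for some $g$. Extend $g$ by the identity on $h$. The lattice $g\Lambda$ is in the genus of $\Lambda$, hence isomorphic to it, and it contains $h$ as a primitive vector. We obtain a primitive class of square $2d$ in $\Lambda$ which is orthogonal to no $(-2)$-class and admits no isotropic class of the excluded degrees. After reflections and a change of sign it is ample. By Proposition \ref{criterion}, it embeds the surface as a quartic if $d=2$, and as an intersection of $21-18=3$ quadrics in $\PP^5$ if $d=4$.
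\end{proof}

\begin{corollary}
For $r=1,2$, the moduli space of genus two curves of $2$-rank $r$ has a dense open subset with the following property. At a geometric point of this subset, $S$ is a smooth complete intersection of three quadrics if and only if $\rho(\calJ)\geq2$. This is so at all of its $\overline{\mathbb F}_2$-points, but not at the generic point.
\end{corollary}

\begin{proof}
Suppose that $\rho(\calJ)\geq2$ and $\lvert\disc\NS(\calJ)\rvert<2^{27}$. Minkowski's theorem gives a non-zero class orthogonal to the theta divisor $\Theta$ with bounded square. Adding a fixed multiple of $\Theta$ gives an effective divisor which is not proportional to $\Theta$ and has one of finitely many Hilbert polynomials. The curves whose Jacobians carry such a divisor form a constructible set. By \cite{AP} it misses the generic point. On the complement of its closure, apply Theorems \ref{optimal} and \ref{octic}. Over $\overline{\mathbb F}_2$ the Picard number is even, by Tate's theorem \cite{Tat}.
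\end{proof}

\end{document}
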